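\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage[numbers]{natbib}

\newcommand{\be}{\mathbb{E}}
\newcommand{\bq}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\CR}{\mathrm{CR}_{\mathrm{EP}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Tight Ex-Post Fair Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the competitive ratio of the ex-post $\alpha$-fair prophet inequality. A divisible resource is allocated online to agents with independent values, and the goal is to maximize the expected $\alpha$-fair welfare of the realized utilities. For $\alpha\in(0,1)$, D\"utting, Feldman, and Molina proved a ratio of at least $e^{-\pi^2/6}\approx0.193$ and conjectured that the answer is $1/2$. We prove this conjecture for every $\alpha\in(0,1)$ and every horizon $n\ge2$.

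The ratio is attained by two explicit deterministic algorithms. For $\alpha<2/3$, the analysis rests on a sharp comparison between the $L^q$ norm of a sum of independent random variables and a nested $L^q$ norm. For $\alpha\ge2/3$, the algorithm needs only one number about the distributions, and its guarantee holds even if the arrival order is chosen after all values have been drawn.
\end{abstract}

\section{Introduction}

A planner who shares a limited supply among sequentially arriving recipients must commit to each share before seeing later needs. Prophet inequalities measure the cost of this commitment. Agents with independent values $X_1,\dots,X_n$ arrive one at a time, and agent $i$ immediately receives a share $a_i\ge0$ of a unit budget, which gives it utility $a_iX_i$. If the objective is total utility, an online planner can secure one half of the expected value of a prophet who sees all values in advance, and no larger fraction is possible \citep{KS77,SC84}.

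Total utility is maximized by giving everything to one agent. To reward a more even division, D\"utting, Feldman, and Molina \citep{DFM26} introduced prophet inequalities for the $\alpha$-fair welfare
\begin{equation*}
W_\alpha(u)=\Big(\frac1n\sum_{i=1}^n u_i^{1-\alpha}\Big)^{1/(1-\alpha)},
\end{equation*}
which is utilitarian welfare at $\alpha=0$ and tends to Nash welfare as $\alpha\to1$.

\paragraph{The ex-post problem.}
The ex-ante model of \citep{DFM26} applies $W_\alpha$ to expected utilities, and its competitive ratio is $1/2$ for all $\alpha$. The ex-post model applies $W_\alpha$ to each realization, so the objective is $\be[W_\alpha(a\cdot X)]$ with $a\cdot X=(a_1X_1,\dots,a_nX_n)$. With known distributions, \citet{DFM26} show that the ex-post ratio is $1$ for $\alpha=1$ and $1/n$ for $\alpha>1$. For $\alpha\in(0,1)$ they prove the lower bound $e^{-\pi^2/6}$, and they conjecture that the ratio is $1/2$ on the whole interval. They also report, without including a proof, that a specialized argument gives $1/2$ at $\alpha=1/2$. We know of no later improvement. Other related work is discussed in Appendix~\ref{app:related}.

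\subsection{Our Contribution}

We prove the conjecture.

\medskip\noindent
\textbf{Theorem (Tight ex-post guarantee; Theorem~\ref{thm:main}).}
For every $\alpha\in(0,1)$ and every $n\ge2$, the ex-post $\alpha$-fair competitive ratio is exactly $1/2$.
\medskip

We start from the reformulation in \citep{DFM26}. Put $q=\alpha/(1-\alpha)$, $Y_i=X_i^{1/q}$ and $R=\sum_iY_i$. The prophet allocates $a_i^*=Y_i/R$ and earns $R^q$, up to normalization. An online allocation earns $R^q$ times a power mean of the ratios $a_i/a_i^*$. The argument then splits at $q=2$.

\paragraph{The range $\alpha\in(0,2/3)$.}
Here we lower the order of the power mean to $1-q$. With this choice the total $R$ cancels from the objective, and the online problem is solved by the recursion $m_{n+1}=0$, $m_i^q=\be[(Y_i+m_{i+1})^q]$. What remains is a moment inequality.

\medskip\noindent
\textbf{Proposition (Nested norms; Proposition~\ref{prop:moment}).}
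For $q\in(0,1)$ we have $\be[R^q]\le2^{1-q}m_1^q$. For $q\in(1,2)$ the reverse inequality holds.
\medskip

The proof writes $x^q$ as a mixture of exponentials and linearizes the Laplace transform of $R$ around that of the constant $m_1/2$.

\paragraph{The range $\alpha\in[2/3,1)$.}
This integral representation is available only for $q<2$. For larger $q$ we use a different algorithm, with a stronger guarantee.

\medskip\noindent
\textbf{Theorem (One number suffices; Theorem~\ref{thm:large}).}
For every $\alpha\in[2/3,1)$, an algorithm that knows only $\be[R^{q-1}]/\be[R^{q-2}]$ is $1/2$-competitive, even when the arrival order may depend on the realized values.
\medskip

We bias the law of the values by $R^{q-2}$. Under the biased law, each $Y_j$ is negatively correlated with the sum of the others. This yields an explicit correction term with nonpositive mean. We then prove that, after adding this term, the algorithm meets its target on every realization.

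\paragraph{Summary of results.}
Together with \citep{KS77,DFM26}, this determines the full-information ex-post ratio for all parameters. For every $n\ge2$ it equals $1/2$ for $0\le\alpha<1$, it equals $1$ for $\alpha=1$, and it equals $1/n$ for $\alpha>1$.

\section{Model for Ex-Post Fair Allocation}

The values $X_1,\dots,X_n$ are independent, nonnegative and integrable, with known distributions. An allocation is feasible if $a_i\ge0$ and $\sum_ia_i\le1$. It is online if each $a_i$ depends only on $X_1,\dots,X_i$ and on independent randomness. We define
\begin{equation*}
\CR^n(\alpha)=\inf_{X_1,\dots,X_n}\frac{\sup_{a\text{ online}}\be[W_\alpha(a\cdot X)]}{\be[\max_{a\text{ feasible}}W_\alpha(a\cdot X)]},
\end{equation*}
where the infimum is over instances with a positive denominator.

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1)$ and every $n\ge2$, $\CR^n(\alpha)=1/2$.
\end{theorem}

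The upper bound is Proposition~\ref{prop:upper}. The lower bound is Theorem~\ref{thm:small} for $\alpha<2/3$ and Theorem~\ref{thm:large} for $\alpha\ge2/3$.

\subsection{The Prophet Benchmark}

As in \citep[Section~4.1]{DFM26}, let
\begin{equation*}
q=\frac{\alpha}{1-\alpha},\qquad Y_i=X_i^{1/q},\qquad R=\sum_{i=1}^nY_i,\qquad
\Psi_q(a,Y)=\Big(\sum_{i=1}^na_i^{1/(q+1)}Y_i^{q/(q+1)}\Big)^{q+1}.
\end{equation*}
Then $\Psi_q(a,Y)=n^{q+1}W_\alpha(a\cdot X)$, so we may use $\Psi_q$ as the objective. Integrability of the $X_i$ gives $\be[R^q]<\infty$. When $R>0$, put $a_i^*=Y_i/R$ and define the weighted power means
\begin{equation*}
M_r=\Big(\sum_{i:Y_i>0}a_i^*\Big(\frac{a_i}{a_i^*}\Big)^r\Big)^{1/r}\quad(r\ne0),
\qquad
M_0=\prod_{i:Y_i>0}\Big(\frac{a_i}{a_i^*}\Big)^{a_i^*}.
\end{equation*}
The next lemma contains Lemma~4.1 of \citep{DFM26}, and its case $r=0$ is the main step of their Lemma~4.3.

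\begin{lemma}\label{lem:means}
If $R>0$, then $\Psi_q(a,Y)\ge R^qM_r$ for every $r\le1/(q+1)$. The prophet's value is $\be[R^q]$.
\end{lemma}

\begin{proof}
Substituting $Y_i=Ra_i^*$ gives $\Psi_q(a,Y)=R^qM_{1/(q+1)}$. Power means are nondecreasing in their order, which proves the first claim. It also gives $\Psi_q(a,Y)\le R^qM_1\le R^q$ for feasible $a$, with equality at $a=a^*$.
\end{proof}

\subsection{The Upper Bound}

The classical long-shot instance gives the upper bound, as it does in the ex-ante model.

\begin{proposition}\label{prop:upper}
For every $\alpha\in(0,1)$ and every $n\ge2$, $\CR^n(\alpha)\le1/2$.
\end{proposition}

\begin{proof}
Let $X_1=1$, let $X_2=1/\varepsilon$ with probability $\varepsilon$ and $X_2=0$ otherwise, and let all other values be zero. The prophet earns at least $\be[\max\{X_1,X_2\}]=2-\varepsilon$. Write $p=1-\alpha$. Conditionally on its choice of $a_1$, an online algorithm earns at most
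\begin{equation*}
(1-\varepsilon)a_1+\varepsilon\Big(a_1^p+\Big(\frac{1-a_1}{\varepsilon}\Big)^p\Big)^{1/p}\le a_1+\big(\varepsilon^p+(1-a_1)^p\big)^{1/p}.
\end{equation*}
As $\varepsilon\to0$, the right-hand side tends to $1$ uniformly in $a_1\in[0,1]$.
\end{proof}

An agent whose value is almost surely zero contributes to neither $\Psi_q$ nor $R$. From now on we discard such agents.

\section{A Tight $1/2$ Competitive Ratio for $\alpha\in(0,2/3)$}\label{sec:small}

In this section $q\in(0,2)$. Define the nested norms
\begin{equation}\label{eq:nested}
m_{n+1}=0,\qquad m_i=\be\big[(Y_i+m_{i+1})^q\big]^{1/q}\quad(i=n,\dots,1).
\end{equation}
Algorithm~\ref{alg:nested} divides the remaining budget as the prophet would if the future consisted of a single agent of size $m_{i+1}$.

\begin{algorithm}[ht]
\caption{Nested-Norm Algorithm}\label{alg:nested}
\KwIn{The numbers $m_2,\dots,m_{n+1}$ from \eqref{eq:nested}.}
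$b_1\gets1$\;
\For{$i=1,\dots,n$}{
Observe $Y_i$ and allocate $a_i=b_iY_i/(Y_i+m_{i+1})$, with $a_i=0$ if $Y_i=0$\;
$b_{i+1}\gets b_i-a_i$\;
}
\end{algorithm}

\begin{theorem}\label{thm:small}
For every $q\in(0,2)$, Algorithm~\ref{alg:nested} satisfies $\be[\Psi_q(a,Y)]\ge\frac12\be[R^q]$.
\end{theorem}

\subsection{Reduction to a Moment Inequality}

\begin{lemma}\label{lem:reduction}
For $q\ne1$, Algorithm~\ref{alg:nested} satisfies
\begin{equation*}
\frac{\be[\Psi_q(a,Y)]}{\be[R^q]}\ge\Big(\frac{m_1^q}{\be[R^q]}\Big)^{1/(1-q)}.
\end{equation*}
\end{lemma}

\begin{proof}
Since $m_i>0$ for $i\le n$, also $b_i>0$ for $i\le n$. Put $c_i=Y_i^qa_i^{1-q}$, with $c_i=0$ if $Y_i=0$. For $i<n$ we have $b_{i+1}=b_im_{i+1}/(Y_i+m_{i+1})$, and therefore
\begin{equation*}
c_i+b_{i+1}^{1-q}m_{i+1}^q=b_i^{1-q}(Y_i+m_{i+1})^q.
\end{equation*}
Also $c_n=b_n^{1-q}Y_n^q$. As $b_i$ is independent of $Y_i$, taking expectations and telescoping gives $\be[\sum_ic_i]=m_1^q$.

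Let $H=M_{1-q}^{1-q}$, so that $R^qH=\sum_ic_i$. Let $\be^{(q)}$ denote expectation under the law with density $R^q/\be[R^q]$. Then $\be^{(q)}[H]=m_1^q/\be[R^q]$. Since $1-q\le1/(q+1)$, Lemma~\ref{lem:means} gives
\begin{equation*}
\frac{\be[\Psi_q(a,Y)]}{\be[R^q]}\ge\be^{(q)}\big[H^{1/(1-q)}\big].
\end{equation*}
The map $x\mapsto x^{1/(1-q)}$ is convex on $(0,\infty)$ both for $q<1$ and for $q>1$. Jensen's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:moment}
If $q\in(0,1)$, then $\be[R^q]\le2^{1-q}m_1^q$. If $q\in(1,2)$, then $\be[R^q]\ge2^{1-q}m_1^q$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
For $q\ne1$, combine Lemma~\ref{lem:reduction} and Proposition~\ref{prop:moment}. For $q=1$, keep the $Y_i$ fixed and apply the result with an exponent $q'\uparrow1$. The numbers $m_i$ converge by dominated convergence, so the allocations converge pointwise. Since $\Psi_{q'}(a,Y)\le R^{q'}\le1+R$, the inequality passes to the limit.
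\end{proof}

By Lemma~\ref{lem:reduction} and Proposition~\ref{prop:upper}, the constant $2^{1-q}$ cannot be improved.

\subsection{Proof of the Moment Inequality}

Fix $q\in(0,2)\setminus\{1\}$. By truncation and monotone convergence, we may assume that the $Y_i$ are bounded. Let $\chi=1$ if $q>1$ and $\chi=0$ if $q<1$, and let $\nu(d\lambda)=\lambda^{-1-q}\,d\lambda/\Gamma(2-q)$ on $(0,\infty)$. We use the standard formulas
\begin{equation}\label{eq:laplace}
\Phi(x):=\frac{x^q}{q(q-1)}=\int\big(e^{-\lambda x}-1+\chi\lambda x\big)\,d\nu,
\qquad
\Phi'(x)=\int\lambda\big(\chi-e^{-\lambda x}\big)\,d\nu.
\end{equation}
Put $\theta=m_1/2$. Both parts of Proposition~\ref{prop:moment} are the single statement $\be[\Phi(R)]\ge2\Phi(\theta)$.

Let $\mu_i=\be[Y_i]$ and $\ell_i(\lambda)=-\log\be[e^{-\lambda Y_i}]$. The function $\ell_i$ is nondecreasing and concave, and $\ell_i(0)=0$. Hence $\ell_i(\lambda)/\lambda$ is nonincreasing and at most $\mu_i$. Also $\ell_i(\lambda)=\lambda\mu_i+O(\lambda^2)$ near zero, so the integral
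\begin{equation*}
D_i(x)=\int\big(\chi\lambda\mu_i-e^{-\lambda x}\ell_i(\lambda)\big)\,d\nu
\end{equation*}
is finite for $x>0$. Finally, let $\widetilde\Phi$ equal $\Phi$ on $[0,\theta]$, and let $\widetilde\Phi(x)=\Phi(\theta)+(x-\theta)\Phi'(\theta)$ for $x\ge\theta$.

\begin{lemma}\label{lem:increment}
For every $i$, $D_i(\theta)\ge\widetilde\Phi(m_i)-\widetilde\Phi(m_{i+1})$.
\end{lemma}

\begin{proof}
We drop the index $i$ from $\mu_i$, $\ell_i$ and $D_i$, and write $m=m_{i+1}$.

\textbf{Changing the argument of $D$.}
The function $D$ is nondecreasing. The substitution $t=\lambda x$ gives
\begin{equation*}
x^{1-q}D(x)=\int t\Big(\chi\mu-e^{-t}\,\frac{\ell(t/x)}{t/x}\Big)\,\nu(dt),
\end{equation*}
which is nonincreasing in $x$. Let $w(x)=1$ for $x\le\theta$ and $w(x)=(\theta/x)^{q-1}$ for $x\ge\theta$. The two monotonicity properties and the definition of $\widetilde\Phi$ give
\begin{equation}\label{eq:weight}
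w(x)D(x)\le D(\theta)\qquad\text{and}\qquad\widetilde\Phi'(x)=w(x)\Phi'(x)\qquad(x>0).
\end{equation}

\textbf{Interpolating from $m_{i+1}$ to $m_i$.}
For $u\in[0,1]$, let
\begin{equation*}
F(u)=\int\big(e^{-\lambda m-u\ell(\lambda)}-1+\chi\lambda(m+u\mu)\big)\,d\nu.
\end{equation*}
By \eqref{eq:laplace}, $F(0)=\Phi(m)$ and $F(1)=\be[\Phi(m+Y_i)]=\Phi(m_i)$. For $u>0$, the value $F(u)$ is negative if $q<1$. If $q>1$, then $\ell(\lambda)\le\lambda\mu$ gives $F(u)\ge\Phi(m+u\mu)>0$. In both cases there is a unique $x(u)>0$ with $\Phi(x(u))=F(u)$, and we put $x(0)=m$. By dominated convergence, $F$ is continuous on $[0,1]$ and continuously differentiable on $(0,1]$. Hence so is $x(\cdot)$.

We claim that $F'(u)\le D(x(u))$ for $u>0$. Write $x=x(u)$. Differentiating under the integral gives
\begin{equation*}
D(x)-F'(u)=\int\ell(\lambda)k(\lambda)\,d\nu,
\qquad\text{where } k(\lambda)=e^{-\lambda m-u\ell(\lambda)}-e^{-\lambda x}.
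\end{equation*}
Note that $k(\lambda)\ge0$ exactly when $m+u\ell(\lambda)/\lambda\le x$. If $q>1$, then $x\ge m+u\mu$, so $k\ge0$ everywhere and the claim follows. If $q<1$, then $\int k\,d\nu=F(u)-\Phi(x)=0$. As $\ell(\lambda)/\lambda$ is nonincreasing, there is then a point $\lambda_0\in(0,\infty)$ with $k\le0$ before $\lambda_0$ and $k\ge0$ after it. Since $\ell$ is nondecreasing,
\begin{equation*}
\int\ell k\,d\nu=\int\big(\ell(\lambda)-\ell(\lambda_0)\big)k(\lambda)\,d\nu\ge0.
\end{equation*}
This proves the claim. Together with \eqref{eq:weight}, it gives
\begin{equation*}
\frac{d}{du}\widetilde\Phi(x(u))=w(x(u))F'(u)\le w(x(u))D(x(u))\le D(\theta).
\end{equation*}
Integrating over $u\in[0,1]$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
By independence and convexity of the exponential,
\begin{equation*}
\be[e^{-\lambda R}]=e^{-\sum_i\ell_i(\lambda)}\ge e^{-\lambda\theta}\Big(1+\lambda\theta-\sum_i\ell_i(\lambda)\Big).
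\end{equation*}
Inserting this into \eqref{eq:laplace} yields
\begin{equation*}
\be[\Phi(R)]\ge\Phi(\theta)-\theta\Phi'(\theta)+\sum_iD_i(\theta).
\end{equation*}
By Lemma~\ref{lem:increment}, the last sum is at least $\widetilde\Phi(2\theta)-\widetilde\Phi(0)=\Phi(\theta)+\theta\Phi'(\theta)$. Hence $\be[\Phi(R)]\ge2\Phi(\theta)$.
\end{proof}

\section{A Tight $1/2$ Competitive Ratio for $\alpha\in[2/3,1)$}\label{sec:large}

In this section $q\ge2$. Let $\mathbb Q$ be the law with density $R^{q-2}/\be[R^{q-2}]$, where $0^0=1$. The algorithm is given the number $\mu=\bq[R]=\be[R^{q-1}]/\be[R^{q-2}]$ and divides every $Y_i$ by it. This changes neither $\mathbb Q$ nor the competitive ratio, so we assume throughout that
\begin{equation*}
\bq[R]=1.
\end{equation*}
Note that $\bq[R^2]<\infty$. Algorithm~\ref{alg:schedule} keeps a counter $x$, and its remaining budget is always
\begin{equation*}
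\beta(x)=\begin{cases}1-x/2,&0\le x\le1,\\ \frac12e^{1-x},&x\ge1.\end{cases}
\end{equation*}
Thus it allocates $a_i=Y_i/2$ as long as the running total is at most $1$, and then slows down. An agent with $Y_i>2$ receives most of what is left.

\begin{algorithm}[ht]
\caption{Budget-Schedule Algorithm}\label{alg:schedule}
\KwIn{Online observations $Y_1,\dots,Y_n$, scaled so that $\bq[R]=1$.}
$x\gets0$\;
\For{$i=1,\dots,n$}{
Observe $Y_i$\;
\eIf{$Y_i\le2$}{$x'\gets x+Y_i$\;}{Choose $x'$ so that $\beta(x')=\beta(x)/(1+Y_i^2)$\;}
Allocate $a_i=\beta(x)-\beta(x')$ and set $x\gets x'$\;
}
\end{algorithm}

\begin{theorem}\label{thm:large}
For every $q\ge2$, Algorithm~\ref{alg:schedule} satisfies $\be[\Psi_q(a,Y)]\ge\frac12\be[R^q]$. This remains true if the arrival order is a function of the realized values.
\end{theorem}

Define
\begin{equation}\label{eq:G}
\Lambda=\sum_{i:Y_i>0}Y_i\log\frac{Y_i}{2a_i},
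\qquad
G=2R^2M_0=R^3e^{-\Lambda/R},
\end{equation}
with $G=0$ if $R=0$. By Lemma~\ref{lem:means}, $\Psi_q(a,Y)\ge\frac12R^{q-2}G$. It therefore suffices to prove $\bq[G]\ge\bq[R^2]$.

If every agent received $Y_i/2$, we would have $G=R^3\ge R^2+(R-1)$, and we would be done because $\bq[R]=1$. The budget does not allow this when $R$ is large. The loss is greatest when an agent arrives after others have already used much of the budget, and we now show that $\mathbb Q$ limits how often that happens.

\subsection{Negative Dependence Under the Biased Law}

Write $R_{-j}=R-Y_j$. The following is a likelihood-ratio argument in the style of \citet{Lehmann66}. The same property of the weight $R^q$ is used in the proof of \citep[Lemma~4.4]{DFM26}.

\begin{lemma}\label{lem:negative}
Let $f,h:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\bq[f(Y_j)]$ and $\bq[h(R)]$ finite. Then
\begin{equation*}
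\bq[f(Y_j)h(R_{-j})]\le\bq[f(Y_j)]\,\bq[h(R)].
\end{equation*}
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $f$ and $h$ are bounded. Under the original law, $U=Y_j$ and $V=R_{-j}$ are independent. Let $(U',V')$ be an independent copy of $(U,V)$, and put
\begin{equation*}
A=(U+V)(U'+V'),\qquad A'=(U+V')(U'+V),\qquad K=\big(f(U)-f(U')\big)\big(h(V)-h(V')\big).
\end{equation*}
We have $2\,\be[R^{q-2}]^2\operatorname{Cov}_{\mathbb Q}(f(U),h(V))=\be[A^{q-2}K]$. Exchanging $V$ and $V'$ preserves the joint law, turns $A$ into $A'$, and changes the sign of $K$. Hence
\begin{equation*}
2\,\be[A^{q-2}K]=\be\big[\big(A^{q-2}-(A')^{q-2}\big)K\big].
\end{equation*}
Since $A-A'=-(U-U')(V-V')$ and $q\ge2$, the integrand on the right is nonpositive. So the covariance is nonpositive, and the lemma follows from $h(R_{-j})\le h(R)$.
\end{proof}

We combine three instances of this lemma. With $t_+=\max\{t,0\}$, define
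\begin{align*}
g(z)&=(z-1)_+^2-(z-2)_+,\\
\xi(z,x)&=g(z)(x-1)+(z-1)_+(x-1)_++2z(x-2)_+,\\
\Xi&=\sum_{j=1}^n\xi(Y_j,R_{-j})-(1-R)_+^2-2(R-2)_+.
\end{align*}
The function $g$ is nonnegative and nondecreasing, and $g(z)\le z^2$.

\begin{lemma}\label{lem:correction}
We have $\bq[\Xi]\le0$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:negative} and $\bq[R]=1$ to each of the three terms of $\xi$. First, $\bq[g(Y_j)(R_{-j}-1)]\le0$ for every $j$. Second, since $\sum_j(Y_j-1)_+\le(R-1)_+$,
\begin{equation*}
\sum_j\bq[(Y_j-1)_+(R_{-j}-1)_+]\le\bq[(R-1)_+]^2=\bq[(1-R)_+]^2\le\bq[(1-R)_+^2].
\end{equation*}
Third, $\sum_j\bq[Y_j(R_{-j}-2)_+]\le\bq[R]\,\bq[(R-2)_+]=\bq[(R-2)_+]$. All these expectations are finite. Adding the bounds, the third with weight $2$, proves the lemma.
\end{proof}

\subsection{A Guarantee for Every Realization}

The remaining ingredient is deterministic.

\begin{proposition}\label{prop:pointwise}
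On every finite sequence $Y_1,\dots,Y_n\ge0$, Algorithm~\ref{alg:schedule} satisfies
\begin{equation*}
G\ge R^2+(R-1)-\Xi.
\end{equation*}
\end{proposition}

The full proof is in Appendix~\ref{app:deferred}. When no agent dominates the total, we compare the algorithm with a run in which every agent is split into infinitesimal pieces, and obtain an inequality in $R$ alone. When one agent dominates, we show that our bound on $\Lambda$ is largest if that agent arrives first or last, and check these two cases.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Proposition~\ref{prop:pointwise}, Lemma~\ref{lem:correction} and $\bq[R]=1$,
\begin{equation*}
\be[\Psi_q(a,Y)]\ge\tfrac12\be[R^{q-2}]\,\bq\big[R^2+(R-1)-\Xi\big]\ge\tfrac12\be[R^{q-2}]\,\bq[R^2]=\tfrac12\be[R^q].
\end{equation*}
Proposition~\ref{prop:pointwise} applies to every ordering of the values, and its right-hand side does not depend on the ordering. So the bound holds however the order is chosen.
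\end{proof}

\section{Conclusion and Future Directions}

For every $\alpha<1$, ex-post fairness has the same worst-case price as the classical prophet inequality. In particular, the ratio stays at $1/2$ all the way up to Nash welfare, where it jumps to $1$.

Our two algorithms use different information. Algorithm~\ref{alg:schedule} needs one number and no knowledge of the order, whereas Algorithm~\ref{alg:nested} needs the order in advance. We do not know whether a single number suffices for the ratio $1/2$ when $0<\alpha<2/3$. Our results also leave open the questions in \citep{DFM26} on sample complexity and on multiple resources.

\appendix

\section{Further Related Work}\label{app:related}

\paragraph{Fair prophet inequalities.}
The closest work is \citep{DFM26}. We take from it the model, the variables $Y_i$, the device of biasing the law by a power of $R$, and the lower bound by the geometric mean $M_0$. Its algorithm also gives each agent a fraction of the remaining budget, and it is analyzed through a race of exponential clocks. Among ex-ante results, \citet{HK90} obtained the ratio $1/2$ for max-min welfare. For identically distributed values, \citet{HMP26} prove a ratio of about $0.7059$ for every power mean of order at most one of the expected utilities. Their ex-post results concern many indivisible items, which is a different model from ours.

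\paragraph{Divisible resources.}
Prophet inequalities with ratio $1/2$ are known for sums of concave utilities \citep{DK15,OSS26}. In our setting they control the expectation of $S=\sum_i(a_iX_i)^{1-\alpha}$. The ex-post objective is the higher moment $\be[S^{1/(1-\alpha)}]$, so they do not imply Theorem~\ref{thm:main}. Closed-form recursions for additive power utilities, similar to \eqref{eq:nested}, appear in the sequential allocation model of \citet{DLR75}.

\paragraph{Moments of sums.}
\citet{Latala97} estimates the $L^q$ norm of a sum of independent nonnegative variables, up to constants, through the quantities $\be[(1+Y_i/t)^q]$ at a single scale $t$. The recursion \eqref{eq:nested} involves the same quantities at a scale that changes with $i$.

\section{Deferred Proofs of Section~\ref{sec:large}}\label{app:deferred}

This appendix proves Proposition~\ref{prop:pointwise}. The case $R=0$ is immediate, and agents with $Y_i=0$ affect neither side. We therefore assume that all $Y_i$ are positive. We call $Y_i$ the \emph{size} of agent $i$, and its term in $\Lambda$ its \emph{cost}.

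\subsection{The Cost of One Agent}

Define
\begin{equation*}
C(x)=\tfrac12(x-1)_+^2,
\qquad
\psi(x)=-\log(2\beta(x))=\begin{cases}-\log(2-x),&x\le1,\\ x-1,&x\ge1.\end{cases}
\end{equation*}
Both functions are convex, and $\psi$ is increasing. An agent of size $z>2$ that arrives at counter $x$ has cost
\begin{equation}\label{eq:largecost}
z\big(\psi(x)+\log(z+1/z)\big),\qquad\text{and afterwards}\qquad\psi(x')=\psi(x)+\log(1+z^2).
\end{equation}
We will also use
\begin{equation}\label{eq:log}
\log\frac{1+z^2}{2}\le z-1\qquad(z\ge1),
\end{equation}
which holds because the two sides agree at $z=1$ and $2z/(1+z^2)\le1$.

\begin{lemma}\label{lem:run}
Suppose that the counter is $x$ and that agents of total size $v$ then arrive. Their total cost is at most $C(x+v)-C(x)$, and the counter ends at most at $x+v$.
\end{lemma}

\begin{proof}
Since $C$ is convex, $C(x+z)-C(x)$ is nondecreasing in $x$. By induction, it therefore suffices to treat one agent of size $z$.

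If $z\le2$, then $x'=x+z$ and the agent's share $a$ satisfies $2a=\int_x^{x+z}e^{-(t-1)_+}dt$. Jensen's inequality gives $z\log\frac{z}{2a}\le\int_x^{x+z}(t-1)_+\,dt=C(x+z)-C(x)$.

Let $z>2$. By convexity of $\psi$ and \eqref{eq:log},
\begin{equation*}
\psi(x+z)-\psi(x)\ge\psi(z)-\psi(0)=z-1+\log2\ge\log(1+z^2).
\end{equation*}
So $x'\le x+z$ by \eqref{eq:largecost}. For the cost, put $d=(1-x)_+\in[0,1]$. By \eqref{eq:largecost}, both for $x\le1$ and for $x\ge1$, the required bound is equivalent to
\begin{equation*}
\frac{(z-d)^2}{2z}+\log(1+d)-\log(z+1/z)\ge0.
\end{equation*}
The derivative of the left-hand side in $z$ is at least $\frac{z^2-1}{2z^2}-\frac{z^2-1}{z(z^2+1)}\ge0$, so it suffices to take $z=2$. There the derivative in $d$ is $\frac{d(d-1)}{2(1+d)}\le0$, so it suffices to take $d=1$. The value at this point is $\frac14-\log\frac54>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pointwise}}

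Let $N=R^2+R-1-\Xi$, so that we must prove $G\ge N$. Let $y=\max_jY_j$ and $s=R-y$. Cases 1--4 below cover all sequences with $y\le2$ or $s\ge3$. Cases 5 and 6 cover $y>2$ and $s\le3$.

We record two identities. For $R\ge2$,
\begin{equation}\label{eq:N}
N=R^2+3R-5-\sum_j\xi(Y_j,R_{-j}).
\end{equation}
For $x\ge1$,
\begin{equation}\label{eq:permass}
\frac{\xi(z,x)}{z}=(x-1)\rho(z)+2(x-2)_+,
\qquad\text{where }\rho(z)=(z-1)_+-\frac{(z-2)_+}{z}.
\end{equation}
The function $\rho$ satisfies
\begin{equation}\label{eq:rho}
\rho(z)\ge\tfrac45(z-1)_+\qquad\text{and}\qquad\rho(z)\ge\eta(z):=\min\{(z-1)_+,1\}.
\end{equation}
These bounds are clear for $z\le2$. For $z\ge2$, they are equivalent to $z^2-6z+10\ge0$ and $(z-1)(z-2)\ge0$, respectively.

\subsubsection{No Dominant Agent}

Lemma~\ref{lem:run} gives $\Lambda\le C(R)$, and hence $G\ge B(R):=R^3e^{-C(R)/R}$. For $R\ge1$ we have $\log B(R)=3\log R-\frac R2+1-\frac1{2R}$. So $B(R)$ and $B(R)/R^2$ are log-concave on $[1,\infty)$, and on any interval there they are smallest at an endpoint. We use the values
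\begin{equation*}
B(2)>6.2,\quad B(3)>13.8,\quad B(5)>25.2,\quad B(9)>20,\quad B(11)>14,\quad B(12)>11.
\end{equation*}

\paragraph{Case 1: $R\le2$.}
A term $\xi(Y_j,R_{-j})$ can be negative only if $Y_j>1$. This holds for at most one $j$, and that term is at least $-(R-1)^2$. Hence $N\le R^2+R-1+(R-1)^2=2R^2-R$, both for $R\le1$ and for $R\ge1$. On the other hand, $e^{-t}\ge1-t$ and $R\le2$ give
\begin{equation*}
B(R)\ge R^3-R^2C(R)\ge R^3-R(R-1)^2=2R^2-R.
\end{equation*}

\paragraph{Case 2: $2\le R\le3$ and $y\le2$.}
A term can be negative only if $R_{-j}<1$, which holds for at most one $j$. Since $g(Y_j)\le1$ and $R_{-j}\ge R-2$, that term is at least $R-3$. By \eqref{eq:N},
\begin{equation*}
N\le R^2+2R-2=\tfrac32R^2-\tfrac12(R-2)^2\le\tfrac32R^2.
\end{equation*}
The ratio $B(R)/R^2$ exceeds $3/2$ at $R=2$ and at $R=3$, and hence on $[2,3]$.

\paragraph{Case 3: $3\le R\le5$ and $y\le2$.}
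For $z\le2$, \eqref{eq:permass} gives
\begin{equation*}
\xi(z,R-z)/z=(z-1)_+(R-z-1)+2(R-z-2)_+.
\end{equation*}
We claim that this is at least $R-3$. For $z\le1$, the second term suffices. For $1\le z\le R-2$, it is at least $(z-1)(R-z-1)+(R-z-2)$, which is concave in $z$ and equals $R-3$ at both endpoints. For $R-2\le z\le2$, it equals $(z-1)(R-z-1)$, which again is concave and equals $R-3$ at both endpoints.

Summing over the agents, \eqref{eq:N} gives $N\le R^2+3R-5-R(R-3)=6R-5$. The function $R\log\frac{B(R)}{6R-5}$ has second derivative
\begin{equation*}
\frac3R-1-\frac{36R-60}{(6R-5)^2}<0\qquad(R\ge3).
\end{equation*}
It is positive at $R=3$ and $R=5$, because $B(3)>13$ and $B(5)>25$. Hence $B(R)\ge6R-5$ on $[3,5]$.

\paragraph{Case 4: $R\ge5$ and $s\ge3$.}
Every size $z$ is at most $R-3$. By \eqref{eq:permass} and \eqref{eq:rho},
\begin{equation*}
\xi(z,R-z)/z\ge\tfrac45(z-1)_+(R-z-1)+2(R-z-2).
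\end{equation*}
The right-hand side is decreasing on $[0,1]$ and concave on $[1,R-3]$. It is therefore at least $\min\{2R-6,(8R-22)/5\}=(8R-22)/5$. By \eqref{eq:N},
\begin{equation*}
N\le\frac{-3R^2+37R-25}{5}.
\end{equation*}
This quadratic is below $18$ everywhere, at most $13$ for $R\ge9$, below $4$ for $R\ge11$, and negative for $R\ge12$. By log-concavity, $B$ exceeds $20$ on $[5,9]$, $14$ on $[9,11]$, and $11$ on $[11,12]$. Hence $B(R)\ge N$.

\subsubsection{One Dominant Agent}

Assume now that $y>2$ and $s\le3$. Fix an agent of size $y$, and put $\tau=\log(y+1/y)$.

\paragraph{An upper bound on $N$.}
The fixed agent contributes
\begin{equation*}
\xi(y,s)=(y^2-3y+3)(s-1)+(y-1)(s-1)_++2y(s-2)_+.
\end{equation*}
Any other agent has size $z\le s$, and $R-z=y+s-z>2$. By \eqref{eq:permass}, \eqref{eq:rho} and the fact that $\eta$ is $1$-Lipschitz,
\begin{equation*}
\xi(z,R-z)/z\ge\eta(z)+2(y-2)+2(s-z)\ge2(y-2)+\eta(s).
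\end{equation*}
Since $s\,\eta(s)\ge(s-1)_+$, the other agents together contribute at least $2s(y-2)+(s-1)_+$. Subtracting $2(R-2)=2(y-2)+2s$, we obtain
\begin{equation}\label{eq:Nlarge}
N\le R^2+R-1+2s-(y^2-y-1)(s-1)-y(s-1)_+-2y(s-2)_+.
\end{equation}

\paragraph{An upper bound on $\Lambda$.}
Let $u\in[0,s]$ be the total size that arrives before the fixed agent. By Lemma~\ref{lem:run}, these agents cost at most $C(u)$ and leave the counter at most at $u$. By \eqref{eq:largecost}, the fixed agent costs at most $y(\psi(u)+\tau)$. It leaves a counter $x'$ with $0<\psi(x')\le\psi(u)+\log(1+y^2)$, so $x'>1$ and $x'-1=\psi(x')$. By Lemma~\ref{lem:run}, the later agents cost at most $(s-u)\psi(x')+(s-u)^2/2$. Thus $\Lambda\le L(u)$, where
\begin{equation*}
L(u)=C(u)+(R-u)\psi(u)+y\tau+(s-u)\log(1+y^2)+\tfrac12(s-u)^2.
\end{equation*}
For $u<1$ we have $\psi''=(\psi')^2$, so
\begin{equation*}
L''(u)=(R-u)\psi'(u)^2-2\psi'(u)+1\ge(\psi'(u)-1)^2\ge0.
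\end{equation*}
For $u>1$ we have $L'(u)=y-\log(1+y^2)>0$ by \eqref{eq:log}. It follows that
\begin{equation}\label{eq:ends}
\Lambda\le\max\{L(0),L(s)\},
\end{equation}
where
\begin{equation*}
L(0)=y\tau-y\log2+s\log\frac{1+y^2}{2}+\frac{s^2}{2},
\qquad
L(s)=C(s)+y\psi(s)+y\tau.
\end{equation*}

\paragraph{Case 5: $y>2$ and $s\le1$.}
Put $Z=R(\tau+\psi(s))-\Lambda$. By \eqref{eq:G} and $e^t\ge1+t$,
\begin{equation}\label{eq:GZ}
G=\frac{(2-s)R^3}{y+1/y}\,e^{Z/R}\ge\frac{yR^2}{y^2+1}\,(2-s)(y+s+Z).
\end{equation}
We claim that $(2-s)(s+Z)\ge\frac53s$. Let $\sigma=\psi(s)+\log2=-\log(1-s/2)$, so that $\sigma\ge s/2+s^2/8$. We consider the two alternatives in \eqref{eq:ends}.

If $\Lambda\le L(s)$, then $Z\ge s(\tau-\log2+\sigma)\ge s(\log\frac54+\frac s2)\ge s(0.22+\frac s2)$. Hence
\begin{equation*}
(2-s)(s+Z)\ge s\big(2.44-0.22s-\tfrac12s^2\big)\ge1.72s.
\end{equation*}
If $\Lambda\le L(0)$, then $Z\ge(y+s)\sigma-s\log y-s^2/2$. This is nondecreasing in $y\ge2$, because $\sigma\ge s/2$. Taking $y=2$ and using $\log2<0.7$ gives $Z\ge0.3s+s^2/4+s^3/8$. Hence
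\begin{equation*}
(2-s)(s+Z)\ge s\big(2.6-0.8s-\tfrac18s^3\big)\ge1.675s.
\end{equation*}
This proves the claim. Now \eqref{eq:GZ} and \eqref{eq:Nlarge} give
\begin{equation*}
G\ge\frac{y(y+s)^2}{y^2+1}\Big((2-s)y+\frac53s\Big),
\qquad
N\le(2-s)y^2+3sy+s^2+4s-2.
\end{equation*}
Expanding in $w=y-2>0$, we obtain
\begin{align*}
3(y^2+1)(G-N)\ge{}&(6-2s+s^2-2s^3)+s(51-20s-7s^2)\,w\\
&+s(39-23s-3s^2)\,w^2+s(8-6s)\,w^3.
\end{align*}
All four coefficients are nonnegative for $s\in[0,1]$.

\paragraph{Case 6: $y>2$ and $1\le s\le3$.}
Let $A(y)=\log\frac{1+y^2}{2}+\frac12-y\log2$. By \eqref{eq:log},
\begin{equation*}
L(0)-L(s)=A(y)+(s-1)\Big(\log\frac{1+y^2}{2}+1-y\Big)\le A(y).
\end{equation*}
The function $A$ is concave on $[1,\infty)$, with $A(5/2)<0.06$ and $-0.01<A'(5/2)<0$. Its tangent at $5/2$ shows that $A(y)<1/10$ for all $y\ge2$. By \eqref{eq:ends},
\begin{equation*}
\Lambda\le\overline L:=\tfrac12(s-1)^2+y(s-1)+y\tau+\tfrac1{10}.
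\end{equation*}
Also, $G=R^2e^{\log R-\Lambda/R}\ge R^2+R^2\log R-R\Lambda$. Together with \eqref{eq:Nlarge}, this gives $G-N\ge\Delta$, where
\begin{equation*}
\Delta=R^2\log R-R\overline L-(R-1)-2s+(y^2-1)(s-1)+2y(s-2)_+.
\end{equation*}
Fix $y$ and regard $\Delta$ as a function of $s$, with $R=y+s$. On each of $(1,2)$ and $(2,3)$, its second derivative is $2\log R+5-3R$, which is negative because $R\ge3$. So it suffices to check $s\in\{1,2,3\}$. At these points,
\begin{equation*}
\frac{\Delta}{R}=(y+s)\log(y+s)-y\log(y+1/y)-\frac1{10}-c_s(y),
\end{equation*}
where
\begin{equation*}
c_1(y)=1+\frac1{y+1},\qquad c_2(y)=\frac72,\qquad c_3(y)=7-\frac5{y+3}.
\end{equation*}
For $y\ge2$, the derivative in $y$ of $(y+s)\log(y+s)-y\log(y+1/y)$ is
\begin{equation*}
\log\frac{y+s}{y+1/y}+\frac2{y^2+1}\ge\frac{s-1/y}{y+s}\ge\frac{s-1/2}{y+s}.
\end{equation*}
This is at least $c_s'(y)$ in all three cases, since $c_1'\le0$, $c_2'=0$, and $c_3'(y)=\frac5{(y+3)^2}\le\frac{5/2}{y+3}$. So it suffices to take $y=2$. The three values of $\Delta/R$ there are
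\begin{equation*}
3\log3-2\log\tfrac52-\tfrac{43}{30}>0.02,\qquad
4\log4-2\log\tfrac52-\tfrac{18}{5}>0.11,\qquad
5\log5-2\log\tfrac52-\tfrac{61}{10}>0.11.
\end{equation*}
Thus $G\ge N$ in this case too, and Proposition~\ref{prop:pointwise} is proved. \qed

\end{document}
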